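\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\vl}{\bm{\lambda}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generalized log-majorization via supporting hyperplanes]
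{Generalized Log-Majorization\\ via Supporting Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization of log-majorization and weak
log-majorization with integral average by unitarily invariant norms [Hiai,
K\"onig, and Tomamichel, \emph{Ann.\ Henri Poincar\'e} (2017)]. One cycle of
three implications covers both versions, and neither the measure nor the
matrices have to be approximated. The proof works on any probability space and
removes an integrability assumption from the original result.
\end{abstract}
\maketitle

\section{Introduction}

A log-majorization relation between two matrices encodes a whole family of norm
inequalities (see~\cite{bhatia,moa} for background). This idea goes back to
Weyl~\cite{weyl} and underlies the inequalities of Golden-Thompson type
in~\cite{araki,andohiai}. The multivariate trace inequalities of Sutter, Berta,
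and Tomamichel~\cite{sbt} call for a more general relation, because they compare
a matrix $A$ with a family $B_\xi$ averaged over a probability measure $\nu$.
Hiai, K\"onig, and Tomamichel~\cite{hkt} introduced the relation
\begin{align}\label{eq:intro}
  \log\vl(A)\prec\int_\Xi\log\vl(B_\xi)\,\di\nu(\xi)
\end{align}
and characterized it, as well as its weak version, by inequalities for unitarily
invariant norms. Here we derive their characterization from one elementary fact:
\begin{equation}\tag{$\star$}
\parbox{10.2cm}{\em At a decreasing vector, a symmetric convex function has a
supporting hyperplane whose slope is again a decreasing vector.}
\end{equation}

The trace shows how this works (the notation is explained in
Section~\ref{sec:pre}). Take positive definite matrices, a real number $q$, and
the convex function $F(\vv)=\log\sum_i e^{qv_i}$. Its gradient $\vs$ at
$\vx=\log\vl(A)$ has entries $s_i=qe^{qx_i}/\sum_je^{qx_j}$, which decrease with
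$i$ for either sign of $q$. Convexity gives
\begin{align}
  \log\tr B_\xi^q-\log\tr A^q\ge
  \bigl\langle\vs,\,\log\vl(B_\xi)-\log\vl(A)\bigr\rangle .
\end{align}
The right-hand side is affine in $\log\vl(B_\xi)$, so it can be integrated
exactly. Under~\eqref{eq:intro}, summation by parts shows that its integral is
non-negative. Hence $\log\tr A^q\le\int_\Xi\log\tr B_\xi^q\,\di\nu(\xi)$.
By~($\star$), the same reasoning applies to every unitarily invariant norm.

The main results of~\cite{hkt} are Theorems~7, 10 and~14 there. Their proof
consists of eight separate implications. It uses two preliminary theorems on
additive majorization, a discretization of $\nu$, a lemma that approximates
singular log-majorizations by non-singular ones \cite[Lem.~12]{hkt}, and a lemma
on differentiation under the integral \cite[Lem.~15]{hkt}. Even so, one
implication is obtained only when $\int_\Xi\|B_\xi^{-p}\|_1\,\di\nu(\xi)<\infty$
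for some $p>0$, and the authors regard this assumption as hard to remove
\cite[Rem.~2]{hkt}. Chang~\cite{chang1,chang2} has carried the results over to
tensors along similar lines. We are not aware of an earlier proof by a different
route.

None of these auxiliary steps is needed below. In Section~\ref{sec:convex} we
prove~($\star$) and its consequence for integral averages, Lemma~\ref{lm:key}.
In Section~\ref{sec:main} we state the main results as Theorems~\ref{th:weak}
and~\ref{th:strong} and prove them together. Three observations keep the proof
short. First, the logarithm of the norm in question is itself a symmetric convex
function of the logarithms of the eigenvalues, so Lemma~\ref{lm:key} applies to
it directly, in dimension $\operatorname{rank}A$. Second, the substitution
$f=e^{pg}$ leads from the first family of norm inequalities to the second. Such
a direct passage was missing in~\cite{hkt}, and it closes the implications into
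a cycle. Third, the test function $\max\{\log(c/t),0\}$ detects the determinant
without any integrability assumption. Section~\ref{sec:app} recovers the
multivariate norm inequalities.

The individual tools are not new. That symmetric convex functions preserve
majorization is classical~\cite[Ch.~3]{moa}, and combining tangents with
summation by parts is a familiar way to prove Karamata's inequality. Discarding
zero eigenvalues is a standard device when no average is present (see,
e.g.,~\cite{gmpr}). From~\cite{hkt} we take the test function $\log(1+t/\eps)$,
the lower bound~\eqref{eq:minorant}, and the idea of letting $p\searrow0$ in a
power mean. Our test function for the determinant is the logarithmic counterpart
of the one used for the trace in~\cite[Thm.~5]{hkt}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Majorization}
Let $\cP$ denote the positive semi-definite $d\times d$ matrices. A vector $\va$
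is \emph{decreasing} if $a_1\ge a_2\ge\cdots$, and $\vl(X)$ is the decreasing
vector of eigenvalues of $X\in\cP$. Scalar functions and integrals act on
vectors entrywise, with $\log0=-\infty$. For decreasing
$\va,\vb\in[-\infty,\infty)^r$ we write $\va\prec_w\vb$ if
$\sum_{i\le k}a_i\le\sum_{i\le k}b_i$ for $1\le k\le r$, and $\va\prec\vb$ if
moreover the two sums agree for $k=r$. A function on $\bR^r$ is \emph{symmetric}
if it is invariant under permutations of the variables, and
\emph{non-decreasing} if it is so in each variable.

\subsection*{Unitarily invariant norms}
Every unitarily invariant norm satisfies $\unorm{X}=\Phi(\vl(X))$ on $\cP$,
where $\Phi$ is a symmetric norm on $\bR^d$ that is non-decreasing on
$[0,\infty)^d$ \cite[Secs.~IV.1--2]{bhatia}. Rescaling a norm does not affect
our inequalities, so we take $\Phi(1,0,\dots,0)=1$. Then
$\Phi(\va)\ge\max_ia_i$ on $[0,\infty)^d$. Examples are the Ky Fan norms
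$\|X\|_{(k)}=\sum_{i\le k}\lambda_i(X)$, which include the operator norm
$\|\cdot\|$ for $k=1$ and the trace norm $\|\cdot\|_1$ for $k=d$. For non-zero
$\va,\vb\in[0,\infty)^d$ and $0<\tau<1$ we have H\"older's inequality
\begin{align}\label{eq:holder}
  \Phi(\va^\tau\vb^{1-\tau})\le\Phi(\va)^\tau\,\Phi(\vb)^{1-\tau}.
\end{align}
Indeed, by homogeneity we may assume $\Phi(\va)=\Phi(\vb)=1$, and then
\eqref{eq:holder} follows from $\va^\tau\vb^{1-\tau}\le\tau\va+(1-\tau)\vb$.

\subsection*{Two classes of functions}
Among functions from $(0,\infty)$ to $[0,\infty)$, let
\begin{align*}
  \cF&:=\{f:\ u\mapsto\log f(e^u)\text{ is convex on }\bR\},\\
  \cG&:=\{g:\ u\mapsto g(e^u)\text{ is convex on }\bR\}.
\end{align*}
By convexity, these functions are continuous, and $f\in\cF$ vanishes either
nowhere or everywhere on $(0,\infty)$. Each of them has a limit in $[0,\infty]$
at $0$, which we take as its value there. The limit is finite for non-decreasing
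functions. As in~\cite{hkt}, any norm of $f(X)$ is read as $\infty$ when $X$ is
singular and $f(0)=\infty$, and likewise for $g$.

\section{Symmetric convex functions and integral averages}\label{sec:convex}

From now on, $(\Xi,\nu)$ is an arbitrary probability space.

\begin{lemma}\label{lm:key}
Let $F:\bR^r\to\bR$ be symmetric and convex, let $\vy:\Xi\to\bR^r$ be
integrable, and suppose that $\vx\in\bR^r$ and $\vz:=\int_\Xi\vy\,\di\nu$ are
decreasing. If $\vx\prec\vz$, or if $\vx\prec_w\vz$ and $F$ is non-decreasing,
then
\begin{align}
  F(\vx)\le\int_\Xi F(\vy)\,\di\nu .
\end{align}
\end{lemma}

\begin{proof}
As $F$ is finite and convex, there is an $\vs\in\bR^r$ with
\begin{align}\label{eq:support}
  F(\vv)\ge F(\vx)+\langle\vs,\vv\rangle-\langle\vs,\vx\rangle,
  \qquad\vv\in\bR^r .
\end{align}
Let $\vs^\downarrow$ be the decreasing rearrangement of $\vs$. Since $F$ is
symmetric, permuting $\vv$ lets us replace $\langle\vs,\vv\rangle$ by
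$\langle\vs^\downarrow,\vv\rangle$. Since $\vx$ is decreasing, the rearrangement
inequality gives $\langle\vs,\vx\rangle\le\langle\vs^\downarrow,\vx\rangle$.
We may therefore assume that $\vs$ is decreasing, which is~($\star$). If $F$ is
non-decreasing, the choice $\vv=\vx-(0,\dots,0,1)$ also shows that $s_r\ge0$.

Now put $\vv=\vy(\xi)$ in~\eqref{eq:support}, integrate, and sum by parts. With
$\Delta_k:=\sum_{i\le k}(z_i-x_i)\ge0$ we get
\[
  \int_\Xi F(\vy)\,\di\nu-F(\vx)\ge\langle\vs,\vz-\vx\rangle
  =\sum_{k<r}(s_k-s_{k+1})\Delta_k+s_r\Delta_r\ge0,
\]
because $\Delta_r=0$ under the first hypothesis and $s_r\ge0$ under the second.
\end{proof}

\section{(Weak) log-majorization with integral average}\label{sec:main}

Let $A\in\cP$, and let $\xi\mapsto B_\xi\in\cP$ be measurable with
$\sup_\xi\|B_\xi\|<\infty$. We abbreviate
\[
  \vx:=\log\vl(A),\qquad\vy(\xi):=\log\vl(B_\xi),\qquad
  \vz:=\int_\Xi\vy\,\di\nu .
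\]
Because $\vy$ is bounded above, $\vz$ is a well-defined decreasing vector in
$[-\infty,\infty)^d$. The two norm inequalities of interest are
\begin{align}
  \unorm{f(A)}&\le\exp\int_\Xi\log\unorm{f(B_\xi)}\,\di\nu(\xi),\label{eq:f}\\
  \unorm{g(A)}&\le\int_\Xi\unorm{g(B_\xi)}\,\di\nu(\xi).\label{eq:g}
\end{align}

\begin{theorem}\label{th:weak}
For $A$ and $B_\xi$ as above, these three conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\log\vl(A)\prec_w\int_\Xi\log\vl(B_\xi)\,\di\nu(\xi)$;
\item \eqref{eq:f} holds for all non-decreasing $f\in\cF$ and all unitarily
invariant norms;
\item \eqref{eq:g} holds for all non-decreasing $g\in\cG$ and all unitarily
invariant norms.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:strong}
For $A$ and $B_\xi$ as above, these three conditions are equivalent:
\begin{enumerate}[\rm(I)]
\item $\log\vl(A)\prec\int_\Xi\log\vl(B_\xi)\,\di\nu(\xi)$;
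\item \eqref{eq:f} holds for all $f\in\cF$ and all unitarily invariant norms;
\item \eqref{eq:g} holds for all $g\in\cG$ and all unitarily invariant norms.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:weak} contains \cite[Thm.~7]{hkt}, and Theorem~\ref{th:strong}
contains \cite[Thms.~10 and~14]{hkt}. There $\Xi$ is a $\sigma$-compact metric
space, $B_\xi$ is continuous in $\xi$, and (III)~$\Rightarrow$~(I) carries the
integrability assumption mentioned in the introduction.

The integral in~\eqref{eq:f} always exists in $[-\infty,\infty]$. If $f$ is
non-decreasing, the integrand is bounded above. If not, the convex function
$\log f(e^u)$ has a supporting line $b-au$ with $a>0$, so that
\begin{align}\label{eq:minorant}
  \log\unorm{f(B_\xi)}\ge\log f(\lambda_d(B_\xi))\ge b-a\,y_d(\xi),
\end{align}
and the integrand is bounded below.

\subsection*{Proof of Theorems~\ref{th:weak} and~\ref{th:strong}}
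We run through both cycles at once.

\begin{proof}[Proof of {\rm(i)}~$\Rightarrow$~{\rm(ii)} and
{\rm(I)}~$\Rightarrow$~{\rm(II)}]
We may assume $f\not\equiv0$. Let $r$ be the rank of $A$, and let a prime denote
the first $r$ entries of a vector.

Suppose first that $f$ is non-decreasing and $\vx\prec_w\vz$. If $r=0$, then
$f(A)=f(0)I\le f(B_\xi)$ and we are done. Otherwise define
\[
  F(\vv):=\log\Phi\bigl(f(e^{v_1}),\dots,f(e^{v_r}),
  \underbrace{f(0),\dots,f(0)}_{d-r}\bigr),\qquad\vv\in\bR^r .
\]
This function is finite, symmetric and non-decreasing. It is convex
by~\eqref{eq:holder} and the convexity of $\log f(e^u)$. Since $\vx'$ is finite
and $\vx'\prec_w\vz'$, the vector $\vz'$ is finite, so $\vy'$ is integrable.
Lemma~\ref{lm:key} gives
\begin{align}\label{eq:chain}
  \log\unorm{f(A)}=F(\vx')\le\int_\Xi F(\vy')\,\di\nu
  \le\int_\Xi\log\unorm{f(B_\xi)}\,\di\nu(\xi),
\end{align}
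where the last step uses $f(0)\le f(\lambda_i(B_\xi))$ for $i>r$.

It remains to treat the other $f\in\cF$, assuming $\vx\prec\vz$. If $r=d$, then
$F$ is still finite, symmetric and convex, so Lemma~\ref{lm:key}
gives~\eqref{eq:chain} again, with equality in the last step. If $r<d$, then
$\sum_iz_i=\sum_ix_i=-\infty$, hence $z_d=-\infty$.
Integrating~\eqref{eq:minorant} shows that the right-hand side of~\eqref{eq:f}
is infinite.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}~$\Rightarrow$~{\rm(iii)} and
{\rm(II)}~$\Rightarrow$~{\rm(III)}]
We may assume that the right-hand side of~\eqref{eq:g} is finite. By equivalence
of norms, $\|g(B_\xi)\|_{(k)}$ is then integrable for every $k$. For $p>0$ the
function $f:=e^{pg}$ lies in $\cF$, and it is non-decreasing if $g$ is. Fix $k$,
let $\gamma_1\ge\dots\ge\gamma_k\ge0$ be the $k$ largest eigenvalues of $g(X)$,
and put
\[
  M_p(X):=\frac kp\log\frac{\|f(X)\|_{(k)}}{k}
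  =\frac kp\log\Bigl(\frac1k\sum_{i\le k}e^{p\gamma_i}\Bigr).
\]
An arithmetic mean lies between the geometric mean and the largest term, so
\[
  \|g(X)\|_{(k)}\le M_p(X)\le k\gamma_1\le k\,\|g(X)\|_{(k)} .
\]
Moreover, $M_p(X)\to\sum_{i\le k}\gamma_i=\|g(X)\|_{(k)}$ as $p\searrow0$.
Inequality~\eqref{eq:f} for $\|\cdot\|_{(k)}$ and dominated convergence now give
\[
  \|g(A)\|_{(k)}\le M_p(A)\le\int_\Xi M_p(B_\xi)\,\di\nu(\xi)
  \xrightarrow[p\searrow0]{}\int_\Xi\|g(B_\xi)\|_{(k)}\,\di\nu(\xi).
\]
As $k$ is arbitrary, $\vl(g(A))$ is finite and
$\vl(g(A))\prec_w\int_\Xi\vl(g(B_\xi))\,\di\nu(\xi)$. Lemma~\ref{lm:key} for the
symmetric, convex, non-decreasing function $\vv\mapsto\Phi(\max\{\vv,0\})$ turns
this into~\eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}~$\Rightarrow$~{\rm(i)} and
{\rm(III)}~$\Rightarrow$~{\rm(I)}]
For $\eps>0$, apply~\eqref{eq:g} to $\|\cdot\|_{(k)}$ and the non-decreasing
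function $g(t)=\log(1+t/\eps)$, which lies in $\cG$. After adding $k\log\eps$ we
have
\[
  \sum_{i\le k}\log(\eps+\lambda_i(A))
  \le\sum_{i\le k}\int_\Xi\log(\eps+\lambda_i(B_\xi))\,\di\nu(\xi).
\]
Monotone convergence as $\eps\searrow0$ gives $\vx\prec_w\vz$.

Under~(III) we may also use $g(t)=\max\{\log(c/t),0\}$, where $c$ exceeds
$\|A\|$ and all $\|B_\xi\|$. For the trace norm, \eqref{eq:g} then reads
$d\log c-\sum_ix_i\le d\log c-\sum_iz_i$, with the value $\infty$ allowed. Thus
$\sum_ix_i\ge\sum_iz_i$, and so $\vx\prec\vz$.
\end{proof}

\begin{remark}
The integrability assumption of~\cite[Thm.~14]{hkt} does not follow from~(I).
Take $d=1$, $\Xi=[1,\infty)$, $\di\nu=2\xi^{-3}\,\di\xi$, $B_\xi=e^{-\xi}$ and
$A=e^{-2}$. Then (I) holds, while $\int_\Xi B_\xi^{-p}\,\di\nu=\infty$ for every
$p>0$.
\end{remark}

\begin{remark}
The additive statements \cite[Thms.~4 and~5]{hkt} for self-adjoint $A$ and
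$B_\xi$ are the equivalences (i)~$\Leftrightarrow$~(iii) and
(I)~$\Leftrightarrow$~(III) for $e^A$ and $e^{B_\xi}$.
\end{remark}

\section{Application to multivariate norm inequalities}\label{sec:app}

For completeness we deduce the multivariate Araki-Lieb-Thirring and
Golden-Thompson inequalities of \cite[Cors.~16 and~18]{hkt}. The argument in
this section is that of~\cite{sbt,hkt}. Consider the probability measures
\[
  \di\beta_\theta(t)=
  \frac{\sin(\pi\theta)\,\di t}{2\theta\,(\cosh(\pi t)+\cos(\pi\theta))}
  \quad(0<\theta<1),\qquad
  \di\beta_0(t)=\frac{\pi\,\di t}{2\,(\cosh(\pi t)+1)},
\]
and let $\beta_1$ be the point mass at $0$. We use Hirschman's
theorem~\cite{hirschman} in the following form. If $\varphi$ is bounded and
continuous on the strip $0\le\operatorname{Re}w\le1$, holomorphic in its
interior, and $|\varphi(\ci t)|\le1$ for real $t$, then
\begin{align}\label{eq:hirschman}
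  \log|\varphi(\theta)|\le
  \theta\int_\bR\log|\varphi(1+\ci t)|\,\di\beta_\theta(t),\qquad0<\theta\le1 .
\end{align}

Given $A_1,\dots,A_n\in\cP$, put $G(w):=A_1^w\cdots A_n^w$, with $0^w:=0$. Let
$S_\theta:=|G(\theta)|^{1/\theta}$ for $0<\theta\le1$. If all $A_\ell$ are
invertible, let also $S_0:=\exp\sum_\ell\log A_\ell$.

\begin{corollary}
Let $0<\theta\le1$, or let $\theta=0$ and all $A_\ell$ be invertible. For
$f\in\cF$, $g\in\cG$ and any unitarily invariant norm,
\begin{align}
  \log\unorm{f(S_\theta)}&\le
  \int_\bR\log\unorm{f(|G(1+\ci t)|)}\,\di\beta_\theta(t),\\
  \unorm{g(S_\theta)}&\le\int_\bR\unorm{g(|G(1+\ci t)|)}\,\di\beta_\theta(t).
\end{align}
\end{corollary}

\begin{proof}
The function $G$ is entire and bounded on the strip, and $\|G(\ci t)\|\le1$. By
Theorem~\ref{th:strong} it is enough to show that
\begin{align}\label{eq:araki}
  \log\vl(S_\theta)\prec\int_\bR\log\vl(|G(1+\ci t)|)\,\di\beta_\theta(t).
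\end{align}
Let $\theta>0$. The antisymmetric tensor power $\land^kL$ is polynomial in the
entries of $L$ and has norm $\prod_{i\le k}\lambda_i(|L|)$
\cite[Sec.~I.5]{bhatia}. Choose unit vectors $\psi,\chi$ such that
$\varphi(w):=\langle\psi,\land^kG(w)\,\chi\rangle$ satisfies
$|\varphi(\theta)|=\|\!\land^kG(\theta)\|$. Since
$|\varphi(w)|\le\|\!\land^kG(w)\|$ for all $w$, inequality~\eqref{eq:hirschman}
yields the $k$th partial sum inequality in~\eqref{eq:araki}. For $k=d$ both
sides equal $\sum_\ell\log\det A_\ell$.

For invertible $A_\ell$, let $\theta\searrow0$ in~\eqref{eq:araki}. On the left,
\[
  S_\theta=\Bigl(I+2\theta\sum_\ell\log A_\ell+O(\theta^2)\Bigr)^{1/(2\theta)}
  \longrightarrow S_0 .
\]
On the right, the integrand is bounded, and the probability densities converge
pointwise and hence in $L^1$.
\end{proof}

\end{document}
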